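# Weakly mixing isometries and the sharp form of the measurable sensitivity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoriev, Iordan, Lubin, Ince and Silva proved that a conservative ergodic nonsingular transformation is either W-measurably sensitive or isomorphic to a minimal isometry. We remove both hypotheses and extend the dichotomy to all countably infinite groups. Our main result determines exactly which isometric models force a system to be a compact group rotation, and exactly which admit a weakly mixing measure. We show that weakly mixing isometries exist in every orbit equivalence class other than II₁. They also exist for many other groups, including free groups and SL_d(ℤ). This answers a question of Hallett, Manuelli and Silva and solves a problem of Glasner and Weiss: weak mixing does not imply metric ergodicity.

## 1. Introduction

### 1.1 Definitions

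Let T be a nonsingular endomorphism of a standard nonatomic σ-finite measure space (X,μ). Isomorphisms need only preserve the measure class. A bounded Borel metric is *μ-compatible* if all its open balls have positive measure. Such a metric is separable.

We call T *sensitive* (W-measurably sensitive in [GILIS]) if for every μ-compatible metric d there is δ>0 such that, for every x,

$$\limsup_{n\to\infty} d(T^nx,T^ny)>\delta\quad\text{for a.e. }y.$$

This is an isomorphism invariant [GILIS, Proposition 6.2]. For an action of a countably infinite group we use the limsup as g→∞, and allow metrics defined on invariant conull Borel sets.

A *rotation* is a map z↦z+a of a non-discrete Polish abelian group G in which ℤa is dense, together with a nonatomic ergodic quasi-invariant probability measure. Such a measure has full support. The rotation is *compact* if G is compact.

A nonsingular action of a countable group is *weakly mixing* if its product with every ergodic probability-preserving action is ergodic. Equivalently, every measurable equivariant map into a unitary representation on a separable Hilbert space is a.e. constant [GW, Theorem 1.2]. The action is *metrically ergodic* if the same holds for maps into separable metric spaces with an isometric action.

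For ergodic T, let 𝒦 be the σ-algebra generated by the L^∞ eigenfunctions. Then T is weakly mixing if and only if 𝒦 is trivial [ALW]. Also, T is isomorphic to a compact rotation if and only if 𝒦 is the whole σ-algebra. Indeed, characters separate the points of a compact abelian group. Conversely, countably many separating eigenfunctions embed T in a translation of 𝕋^ℕ, and by ergodicity the measure is carried by one orbit closure.

### 1.2 Previous results

Theorem 1 of [GILIS], in the form made explicit in [HMS, §6], is the following.

> **(★)** A conservative ergodic T is either sensitive or isomorphic to a rotation.

If T preserves a finite measure, the rotation can be taken compact [GILIS, Theorem 2]. Bozgan et al. [B+] extended both statements to a class of semigroup actions, again with abelian groups as models.

The extent of the second alternative remained open.

- Hallett, Manuelli and Silva [HMS, §6] asked whether weak mixing implies sensitivity.
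- Glasner and Weiss [GW, Problem 1.4] asked for a weakly mixing action, of any locally compact group, that is not metrically ergodic.
- Haddock, Leng and Silva [HLS, §5] showed that for ℤ there is no such example with a locally compact target.
- Tserunyan and Zomback [TZ] list the Glasner–Weiss problem as open in September 2026.

### 1.3 New results

The first theorem removes the hypotheses from (★). A Borel set A is *forward invariant* if TA⊂A. It is *wandering* if every forward orbit visits it at most once.

**Theorem A.** A nonsingular endomorphism T fails to be sensitive if and only if at least one of the following holds.

- (a) Some forward invariant set of positive measure is a countable union of wandering sets.
- (b) There are infinitely many disjoint forward invariant sets of positive measure.
- (c) On some forward invariant set of positive measure, T is isomorphic to a rotation.

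The main theorem describes what occurs in the isometric alternative. Let N(G) be the intersection of the kernels of all strongly continuous unitary representations of G.

**Theorem B.** Let G be a non-discrete Polish abelian group in which ℤa is dense. Put N=N(G), let p:G→G/N be the quotient map, and let ℬ_N be the σ-algebra generated by p.

1. Every rotation on (G,a) satisfies 𝒦⊇ℬ_N modulo null sets.
2. Let S be any invertible ergodic nonsingular transformation of a nonatomic space with no equivalent invariant probability measure. There is a rotation (G,a,μ), orbit equivalent to S, such that 𝒦=ℬ_N modulo null sets and μ is also quasi-invariant under a dense subgroup of N.

Consequently, all rotations on (G,a) are isomorphic to compact rotations if and only if N={0}. Some rotation on (G,a) is weakly mixing if and only if N=G.

The dichotomy and the weak mixing criterion do not require commutativity.

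**Theorem C.** Let Γ be a countably infinite group.

1. An ergodic nonsingular Γ-action on a nonatomic space is not sensitive if and only if it is isomorphic to a minimal isometric action on a complete separable metric space.
2. A minimal isometric Γ-action on such a space Z admits a weakly mixing quasi-invariant probability measure if and only if every *continuous* equivariant map from Z to a unitary representation is constant.

Call Γ *irreducible* if any finitely many inequations w_i(x_1,…,x_n)≠e with coefficients in Γ, each solvable in Γ, have a common solution in Γ.

A linear group with connected Zariski closure **G** is irreducible. Indeed, each solvable inequation defines a nonempty open subset of the irreducible variety **G**^n, in which Γ^n is dense. Examples are ℤ^d, countable free groups, and SL_d(ℤ) for d≥2.

**Theorem D.** Every countably infinite irreducible group has a minimal isometric action on a complete separable metric space, with a nonatomic infinite σ-finite invariant measure, such that the action is essentially free and weakly mixing. Moreover, every measurable equivariant map into a linear isometric representation on a separable superreflexive Banach space is a.e. constant.

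For Γ=ℤ, the space is a non-discrete Polish monothetic group G with N(G)=G.

These results give the exact range of validity of Theorem 2 of [GILIS].

**Corollary E.** For an invertible ergodic S on a nonatomic space, the following are equivalent.

1. S has an equivalent invariant probability measure.
2. Every invertible T orbit equivalent to S is sensitive or isomorphic to a compact rotation.
3. Every weakly mixing invertible T orbit equivalent to S is sensitive.

*Proof.* Property 1 is invariant under orbit equivalence, so 1⇒2 is [GILIS, Theorem 2]. Compact rotations are not weakly mixing, so 2⇒3. If 1 fails, apply Theorem B to the group of Theorem D. This gives a weakly mixing rotation orbit equivalent to S, so 3 fails. ∎

Thus there are weakly mixing, non-sensitive transformations of type II_∞ and of every type III_λ, 0≤λ≤1. They are not metrically ergodic, since the identity map is an equivariant map to an isometric action. This settles the questions of [HMS] and [GW].

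It also answers the question in [TZ] of whether a weakly mixing ℤ-action can fail to be boundedly chaining. It can, because bounded chaining implies metric ergodicity [TZ].

**Credit for ideas.** Groups with N(G)=G are called *exotic*. Their existence is due to Herer and Christensen [HC]; see also Banaszczyk [Ba]. The new point is to construct measures that exclude *measurable* equivariant maps. Lemma 2.1 uses the minimal-norm argument of Alaoglu and Birkhoff. Lemma 2.3 is the familiar Glimm–Effros or rank-one coding, versions of which appear in this setting in [AN] and [HLS]. The use of expanders to obstruct maps from groups to Hilbert space goes back to Gromov. Theorems A and C(1) are comparatively soft extensions of [GILIS] and are proved last.

## 2. Tools

In this section a countable group Γ acts minimally by isometries on a complete separable metric space (Z,d). Fix o∈Z and put

$$|g|=d(go,o),\qquad U_\delta=\{g\in\Gamma:|g|<\delta\}.$$

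Then |g⁻¹|=|g| and |gh|≤|g|+|h|.

A *list* is a nonempty finite sequence. For a list L=(c_1,…,c_m) in Γ and a vector v in a linear isometric representation of Γ, put

$$D_L(v)^2=\frac1m\sum_{j=1}^m\|c_jv-v\|^2 .$$

**Lemma 2.1.** Let v be a vector in a unitary representation H, let δ>0, and put ε=sup{‖cv−v‖ : c∈U_δ}. There is a continuous equivariant map f:Z→H with ‖f(o)−v‖≤ε.

*Proof.* Let K(z,r) be the closed convex hull of {gv : d(go,z)<r}. By minimality it is nonempty, and it is weakly compact. Hence K(z)=⋂_{r>0}K(z,r) is nonempty, closed and convex. Clearly K(gz)=gK(z).

Let f(z) be the unique element of least norm in K(z). Then f is equivariant, and ‖f(o)−v‖≤ε.

Suppose z_n→z. For each r>0 we have K(z_n)⊂K(z,r) for large n. So every weak cluster point of (f(z_n)) lies in K(z). In particular ‖f‖ is lower semicontinuous. Its sublevel sets are closed and invariant, so ‖f‖ is constant by minimality.

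Every weak cluster point of (f(z_n)) therefore lies in K(z) and has norm at most ‖f(z)‖. It must equal f(z). Weak convergence and equality of norms give f(z_n)→f(z) in norm. ∎

Let Γ_0 be the set of k∈Γ such that f(ko)=f(o) for every continuous equivariant map f from Z to a unitary representation.

**Lemma 2.2.** For every list K in Γ_0 and all δ,η>0 there is a list L in U_δ such that

$$D_K(v)^2\le 4D_L(v)^2+\eta$$

for every vector v of norm at most 1 in every unitary representation of Γ.

*Proof.* In Lemma 2.1, each k∈Γ_0 fixes f(o). Therefore

$$\|kv-v\|\le2\sup_{c\in U_\delta}\|cv-v\|.\tag{1}$$

Let Q be the set of functions q(g)=‖gv−v‖², where v ranges over unit vectors in unitary representations. These are the functions 2−2Re φ with φ positive definite and φ(e)=1. So Q is a compact convex subset of [0,4]^Γ.

For c∈U_δ, define a continuous affine function on Q by

$$\alpha_c(q)=(\text{average of }q\text{ over }K)-4q(c).$$

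By (1), the open sets {α_c<η/2} cover Q. Take a finite subcover, indexed by J⊂U_δ. The compact convex set {(α_c(q))_{c∈J} : q∈Q} is disjoint from [η/2,∞)^J. Separating these sets gives a probability vector (p_c) with Σp_cα_c<η/2 on Q.

Since |α_c|≤16, a nearby rational probability vector satisfies the same inequality with η in place of η/2. Let L be a list with these frequencies. This proves the claim for unit vectors, and scaling gives it for ‖v‖≤1. ∎

If U_δ≠{e}, we may assume that L has no entry e. Replacing such entries by other elements of U_δ can only increase D_L.

For the next lemma, assume |g|>0 for all g≠e. Fix finite sets {e}=A_0⊂A_1⊂⋯ with union Γ. Given nonempty finite sets C_1,C_2,…⊂Γ, let r_n be the minimum of 1 and the distances between distinct points of A_nC_1⋯C_no. Call (C_n) *sparse* if

$$|c|\le 2^{-n-2}\min(r_0,\dots,r_{n-1})\qquad(c\in C_n).$$

This only requires C_n to lie in a set U_δ determined by the earlier choices.

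**Lemma 2.3.** If (C_n) is sparse, then θ(x)=lim x_1⋯x_no defines a continuous injection θ:∏C_n→Z. Moreover, gθ(x)=θ(y) if and only if

$$gx_1\cdots x_n=y_1\cdots y_n\quad\text{for all large }n.$$

In particular, θ(x) and θ(y) lie in one orbit exactly when x_n=y_n for all large n.

*Proof.* The limit is uniform, and d(θ(x),x_1⋯x_no)≤r_n/4. Suppose gθ(x)=θ(y) and g∈A_n. The points gx_1⋯x_no and y_1⋯y_no of A_nC_1⋯C_no are at distance at most r_n/2, so they coincide. For g=e this holds for all n, which gives injectivity. The converse follows by taking limits. ∎

The *saturation* of a probability measure P on Z is Σ_g w_g g_*P, where the weights w_g are positive and sum to 1. It is quasi-invariant.

## 3. Proof of Theorem B

Give G and G/N complete invariant metrics.

### Part 1

By the Lindelöf property, G∖N is covered by countably many open sets {g : π_i(g)v_i≠v_i}, with π_i continuous unitary representations. A weighted direct sum gives a representation π and a vector v whose stabilizer is N.

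The map f(g)=π(g)v induces a continuous injection of G/N into a separable Hilbert space. By the Lusin–Souslin theorem, f generates ℬ_N.

Since ℤa is dense, the closed span of π(G)v is cyclic for π(a). Identify it with L²(𝕋,σ), where π(a) is multiplication by the variable λ. Regard f as an element of L²(μ×σ). Then

$$f(g+a,\lambda)=\lambda f(g,\lambda)\quad\text{a.e.}$$

For σ-a.e. λ, the function f(·,λ) has constant modulus by ergodicity. It is therefore zero or an L^∞ eigenfunction. By Fubini's theorem f is 𝒦-measurable, so ℬ_N⊂𝒦.

### Part 2: the construction

Put Λ=ℤa. Let Γ be generated by Λ and a countable dense subgroup of N, and put Δ=Γ∩N. Apply Section 2 to the translation action of Γ on G, with o=0.

We claim that Δ⊂Γ_0. Let f:G→H be continuous and Γ-equivariant. The continuous function φ(g)=⟨f(g),f(0)⟩ is positive definite on Γ, hence on G. By the GNS construction, φ(k)=φ(0) for k∈N. Since ‖f‖ is constant, f(k)=f(0).

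Let S act on the probability space (Y,κ). Any two non-smooth hyperfinite Borel equivalence relations embed in each other [DJK, Theorem 7.1]. So there is a Borel injection ι:Y→{0,1}^ℕ such that y and y′ lie in one S-orbit exactly when ι(y) and ι(y′) differ in finitely many places.

We choose finite sets C_n⊂Γ inductively. Below, "small" means small enough to ensure that:

- (C_n) is sparse in G;
- (p(C_n)) is sparse for the action of p(Γ) on G/N;
- C_n⊂N, if N is open.

Every neighbourhood of 0 contains infinitely many points of each coset k+Λ, so all the following choices are possible.

At odd stages take C_{2n−1}={0,b_n}, with b_n∈Λ small and nonzero.

For the even stages, fix a sequence of tasks in which every (I,k), k∈Γ, and every (II,k), k∈Δ, occurs infinitely often. According to the nth task, choose a list L_n=(c_1,…,c_m) of small nonzero elements of Γ.

- For (I,k), take m=1 and c_1∈k+Λ.
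- For (II,k), use Lemma 2.2 to arrange that every character χ of the discrete group Γ satisfies

$$|\chi(k)-1|^2\le\frac4m\sum_j|\chi(c_j)-1|^2+\frac1n.\tag{2}$$

Then choose small t_1,…,t_m∈Γ so that C_{2n}={t_j, t_j+c_j : 1≤j≤m} has exactly 2m elements.

Let ν be the product of the uniform measures on the sets C_{2n}, and put P=κ×ν. By Lemma 2.3,

$$(y,x)\longmapsto\sum_n\iota(y)_nb_n+\sum_nx_{2n}$$

identifies Y×∏C_{2n} with a Borel set B⊂G. Write z=Σz_n, with z_n∈C_n, for the expansion of z∈B.

The Γ-orbit relation R on B is the product of the orbit relation R_S of S and the tail relation on ∏C_{2n}. It is nonsingular for P. It is ergodic by Kolmogorov's zero–one law and the ergodicity of S.

Let μ be the Γ-saturation of P. It is nonatomic and Γ-quasi-invariant, and μ|_B is equivalent to P. In particular, μ is quasi-invariant under the dense subgroup Δ of N.

Let τ_n:B→B exchange t_j and t_j+c_j in coordinate 2n. It preserves P and fixes all functions of y,x_2,…,x_{2n−2}. Approximating by such functions gives

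$$\|u\circ\tau_n-u\|_{L^2(P)}\to0\qquad(u\in L^2(P)).\tag{3}$$

### Step 1: translation by a is ergodic

Let u be bounded, Borel and Λ-invariant. Fix k∈Γ, and let n run through the occurrences of the task (I,k).

On E_n={z∈B : z_{2n}=t_1} we have u(τ_nz)=u(z+k). The indicators of E_n converge weakly to 1/2 in L²(P). Hence (3) gives

$$\tfrac12\int|u(z+k)-u(z)|^2\,dP=\lim_n\int_{E_n}|u\circ\tau_n-u|^2\,dP=0 .$$

This holds for all k∈Γ. So u|_B is R-invariant, hence a.e. constant, and u takes the same value a.e. on every B+k. Thus (G,a,μ) is a rotation.

### Step 2: the orbit equivalence class

Since every b_n lies in Λ, the Λ-orbit relation on B is R_S×R′. Here R′ consists of the tail equivalent pairs x,x′ with Σ(x_{2n}−x′_{2n})∈Λ. The relation R′ preserves ν, and it is ergodic by Step 1.

Suppose S has type II_∞, with invariant measure κ′ equivalent to κ. The infinite measure κ′×ν on B extends to a σ-finite Λ-invariant measure equivalent to μ. So the rotation has type II_∞. By Dye's theorem, all ergodic transformations of this type are orbit equivalent (see [DS]).

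Suppose S has type III. The Radon–Nikodym cocycle of R_S×R′ is that of R_S. Since R′ is ergodic, the invariant functions of the Maharam extension do not depend on x. So R_S×R′ and S have the same associated flow. Restriction to a set of positive measure does not change the associated flow. By Krieger's theorem [Kr], ergodic type III transformations with isomorphic associated flows are orbit equivalent.

### Step 3: eigenfunctions are Δ-invariant

Let u be an eigenfunction, normalized so that |u|=1. For γ∈Γ, the function u(·+γ)/u is Λ-invariant. By Step 1 it is a constant χ(γ), and χ is a character of Γ. Therefore

$$\|u\circ\tau_n-u\|^2_{L^2(P)}=\frac1m\sum_j|\chi(c_j)-1|^2 .$$

By (2) and (3), χ(k)=1 for every k∈Δ.

### Step 4: Δ-invariant functions are ℬ_N-measurable

Let u be bounded, Borel and Δ-invariant. After a change on a null set, it is invariant at every point.

*Case Λ∩N≠{0}.* Finitely many cosets of the closed subgroup N cover Λ, hence cover G. So N is open, B⊂N, and R is the Δ-orbit relation on B. For each γ∈Γ, the function u(·+γ) is therefore a.e. constant on B. The constant depends only on γ+Δ, that is, on p(γ). Thus u is a.e. a function of p.

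*Case Λ∩N={0}.* Given z∈B, let ξ_n be independent random variables, with ξ_n uniform on C_n∩(z_n+N). For odd n this set is a single point. By Lemma 2.3 in G/N, the point p(z) determines and is determined by the sequence (p(z_n)). Hence p(B) is Borel, and the law of Σξ_n is the conditional law of P given p(z).

For z∈B and γ∈Γ, define

$$w(p(z+\gamma))=\mathbb E\,u\Big(\gamma+\sum_n\xi_n\Big).$$

To see that w is well defined, suppose p(z+γ)=p(z′+γ′). Lemma 2.3 in G/N gives n_0 such that p(z_n)=p(z′_n) for n>n_0, and

$$\gamma+\sum_{n\le n_0}z_n\equiv\gamma'+\sum_{n\le n_0}z'_n\pmod\Delta .$$

By Δ-invariance, both expectations equal 𝔼u(γ+Σ_{n≤n_0}z_n+Σ_{n>n_0}ξ_n). The function w is Borel on each of the countably many sets p(B+γ).

Changing finitely many ξ_n does not change u(γ+Σξ_n). By the zero–one law, this variable equals its expectation almost surely. So u=w∘p almost everywhere.

Steps 3 and 4 give 𝒦⊂ℬ_N. With Part 1, this proves Part 2.

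### The two consequences

If N={0}, then Part 1 shows that 𝒦 is the whole σ-algebra for every rotation.

If N≠{0}, take μ from Part 2 and 0≠k∈Δ. Every conull set contains a pair z, z+k. So p is not injective on any conull set, and 𝒦=ℬ_N is a proper sub-σ-algebra.

If N=G, then Part 2 gives a rotation with 𝒦 trivial. If N≠G, then for every rotation p_*μ has full support in a nontrivial group, so 𝒦 is nontrivial by Part 1. ∎

## 4. Weakly mixing measures for general groups

Return to the setting of Section 2.

**Proposition 4.1.** Let 𝓔 be a class of separable Banach spaces containing the separable Hilbert spaces. Suppose there are constants M_E, for E∈𝓔, with the following property. For every list K in Γ and all δ,η>0, there is a list L in U_δ such that

$$D_K(v)^2\le M_E\,D_L(v)^2+\eta\tag{4}$$

for all E∈𝓔, all linear isometric actions of Γ on E, and all v∈E with ‖v‖≤1.

Then Z carries a quasi-invariant probability measure μ such that every measurable equivariant map into such a representation is a.e. constant. In particular, μ is weakly mixing.

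Suppose also that |g|>0 for g≠e and that every U_δ is infinite. Then μ can be chosen nonatomic and equivalent to an infinite σ-finite invariant measure, with the action essentially free.

*Proof.* **Construction.** Let (g_n) be a sequence in which every element of Γ occurs infinitely often. Suppose the lists C_1,…,C_{n−1} have been chosen. Let K_n be the list of the elements h⁻¹g_nh, where h=x_1⋯x_{n−1} and (x_i) runs over C_1×⋯×C_{n−1}.

Choose L_n=(c_1,…,c_m) satisfying (4) for K_n, with η=1/n and δ small. Let C_n be the list with the 4m entries

$$s_j,\quad t_j,\quad t_js_j,\quad t_jc_j\qquad(1\le j\le m).$$

In general, take s_j=t_j=e and δ=2^{−n}. Under the additional hypotheses, take all c_j≠e and choose δ and the elements s_j,t_j so that the 4m entries are distinct and (C_n) is sparse. This is possible because each successive choice must avoid only finitely many elements.

Let x_n be independent and uniform on C_n. Let P be the law of θ=lim x_1⋯x_no, and let μ be the saturation of P.

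**A finite inequality.** Let x,x′ be independent and uniform on C_n. For a vector v put

$$V=V_n(v)=(\mathbb E\|xv-x'v\|^2)^{1/2},\qquad w=\mathbb E\,xv.$$

By Jensen's inequality, 𝔼‖xv−w‖²≤V². So on each of the four sublists, the root mean square of ‖xv−w‖ is at most 2V.

Since ‖c_jv−v‖=‖t_jc_jv−t_jv‖, we obtain D_{L_n}(v)≤4V. In the same way, the root mean square of ‖s_jv−v‖ is at most 4V. Comparing v and w with the vectors s_jv gives ‖v−w‖≤6V. Thus

$$D_{L_n}(v)\le4V_n(v),\qquad D_{C_n}(v)\le7V_n(v).\tag{5}$$

**Equivariant maps are constant.** Let F:Z→E be measurable and equivariant. Put

$$\Phi=F(\theta),\qquad h=x_1\cdots x_{n-1},\qquad v_n=F\big(\lim_l x_{n+1}\cdots x_lo\big).$$

Then Φ=hx_nv_n almost surely, and h, x_n, v_n are independent. The variable ‖Φ‖=‖v_n‖ is tail measurable, hence constant. After scaling we may assume it is at most 1.

Let Φ′ be obtained from Φ by resampling x_n, and put ε_n=‖Φ−Φ′‖_{L²}. Then ε_n²=𝔼V_n(v_n)². Also ε_n→0, because Φ is an L²-limit of functions of finitely many coordinates.

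By independence, (4) and (5),

$$\|\Phi-hv_n\|_{L^2}^2=\mathbb E\,D_{C_n}(v_n)^2\le49\varepsilon_n^2,$$

$$\|g_nhv_n-hv_n\|_{L^2}^2=\mathbb E\,D_{K_n}(v_n)^2\le16M_E\varepsilon_n^2+1/n .$$

Hence ‖g_nΦ−Φ‖_{L²}→0. Every g∈Γ occurs infinitely often among the g_n, so Φ is almost surely a Γ-fixed vector. Then Φ=v_n for all n, so Φ is constant by the zero–one law. By equivariance, F equals this fixed vector μ-a.e.

**The additional conclusions.** By Lemma 2.3, P is nonatomic and the points of B=θ(∏C_n) have trivial stabilizers. The orbit relation on B is the tail relation, which preserves P. So P extends to a σ-finite invariant measure μ′ on ΓB, equivalent to μ.

Suppose μ′ were finite. Then z↦min(d(z,·),1) would be an equivariant map into L²(μ′). It would be injective because μ′ has full support. This contradicts what we just proved. ∎

**Proof of Theorem C(2).** Suppose all continuous equivariant maps into unitary representations are constant. Then Γ_0=Γ. Lemma 2.2 gives (4) for Hilbert spaces, with M_E=4, and Proposition 4.1 provides the measure.

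Conversely, suppose μ is weakly mixing. A continuous equivariant map has separable range and is a.e. constant. By minimality μ has full support, so the map is constant. ∎

## 5. Proof of Theorem D

We use super-expanders, first constructed by Lafforgue, in the following form [MN, Theorem 1.1]. There are finite 3-regular graphs (V,𝖤) with |V|→∞ that have this property: for each superreflexive space E there is γ_E<∞, independent of the graph, such that every ψ:V→E satisfies

$$\frac1{|V|^2}\sum_{u,w\in V}\|\psi(u)-\psi(w)\|^2\le\frac{\gamma_E}{|\mathsf E|}\sum_{uw\in\mathsf E}\|\psi(u)-\psi(w)\|^2 .\tag{6}$$

For Hilbert spaces, and hence for weak mixing and Corollary E, ordinary expanders suffice.

**Lemma 5.1.** Let K be a list in a group Γ and let r≥1. There are words c_1(x),…,c_m(x) in finitely many variables, with coefficients in Γ, such that:

1. For every value of x, the list L=(c_j(x)) satisfies D_K(v)²≤8γ_E D_L(v)² in every linear isometric representation on a superreflexive space E.
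2. Any r or fewer of the equations c_j(x)=e have a common solution in Γ.

*Proof.* Take a large graph satisfying (6). Add a matching M greedily: as long as possible, join two unmatched vertices whose distance in the current graph 𝖤∪M exceeds 2r.

When this stops, all unmatched vertices lie in a ball of radius 2r in a graph of degree at most 4. So there are at most 5^{2r} of them. Every simple cycle containing an edge of M has length greater than 2r, as one sees by considering its last added edge.

If |V| is large enough, we can discard a few edges of M so that |M|≥|V|/4 and |M| is a multiple of the length of K. Label the edges of M by the entries of K, using each entry equally often. Orient all edges.

Assign a variable x_u to each vertex that is not the terminal vertex of an edge of M. If (u,u′)∈M has label k, put x_{u′}=x_uk. Our words are

$$c_{uw}=x_u^{-1}x_w,\qquad uw\in\mathsf E .$$

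To prove 1, put ψ(u)=x_uv and let ψ̄ be the mean of ψ. Since M is a matching, Jensen's inequality and (6) give

$$|M|\,D_K(v)^2=\sum_{(u,u')\in M}\|\psi(u')-\psi(u)\|^2\le2\sum_{u\in V}\|\psi(u)-\bar\psi\|^2\le2|V|\gamma_ED_L(v)^2 .$$

To prove 2, let 𝖤′⊂𝖤 have at most r edges. A simple cycle in 𝖤′∪M has no two consecutive edges in M, so it has length at most 2r. It therefore contains no edge of M.

So contracting the components of (V,𝖤′) turns M into a forest. Working outwards from a root of each tree, assign values x_u∈Γ that are constant on each component and satisfy x_{u′}=x_uk along M. Then c_{uw}=e for all uw∈𝖤′. ∎

Call ℓ:Γ→[0,1] a *finitary norm* if it is symmetric and subadditive, vanishes exactly at e, and equals 1 outside a finite set.

**Lemma 5.2.** Let Γ be irreducible. Let ℓ be a finitary norm, A⊂Γ a finite set, K a list, and 0<δ<1. There are a finitary norm ℓ′≤ℓ and a list L such that ℓ′=ℓ on A, ℓ′≤δ on L, and L satisfies Lemma 5.1(1).

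*Proof.* Let F={g≠e : ℓ(g)<1}. Choose an integer r with rδ≥1 and rℓ(g)≥1 for all g∈F. Take the words c_j of Lemma 5.1.

Consider the finitely many formal products W of at most r factors, each an element of F or a symbol c_j^{±1}. Let W_0∈Γ be the product obtained by deleting the symbols.

By Lemma 5.1(2), W(x)=W_0 for some x. So for every g∈A with g≠W_0, the inequation W(x)≠g is solvable. By irreducibility, choose x solving all these inequations at once, and put L=(c_j(x)).

Give a factor f∈F the cost ℓ(f), and a factor c_j(x)^{±1} the cost δ. Let ℓ′(g) be the minimum of 1 and the total costs of all factorizations of g into such factors. A factorization of cost less than 1 has fewer than r factors. It follows that ℓ′ is a finitary norm, that ℓ′≤ℓ, and that ℓ′≤δ on L.

Suppose g∈A has a factorization W(x) of cost less than 1. The choice of x forces g=W_0. By subadditivity, ℓ(g) is at most that cost. Hence ℓ′=ℓ on A. ∎

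**Proof of Theorem D.** Start with the norm equal to 1 off the identity. Enumerate all pairs (K,δ), with K a list and δ∈{1/2,1/3,…}. Apply Lemma 5.2 to them in turn, with finite sets A increasing to Γ.

The resulting norms decrease and are eventually constant at each element. Their limit |·| is therefore symmetric, subadditive and positive off e.

Let Z be the completion of Γ in the metric |g⁻¹h|, with o=e. The group acts on Z isometrically by left translation. One orbit is dense, so all orbits are dense.

By construction, (4) holds for all separable superreflexive spaces, with M_E=8γ_E and η=0. Apply it to K=(k), with k≠e, in the regular representation. This shows that every U_δ contains a nonidentity element. Since |·| is positive off e, every U_δ is infinite. Proposition 4.1 now gives the required measure.

For Γ=ℤ, the completion is a non-discrete Polish abelian group G in which ℤ is dense. By Theorem C(2), every orbit map of a continuous unitary representation of G is constant. Thus N(G)=G. ∎

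## 6. Proofs of Theorems A and C(1)

### Theorem A

**Each condition prevents sensitivity.** Suppose X is partitioned into Borel sets X_0,X_1,… of positive measure. Identify X_i with (2^{−i−1},2^{−i}] by a Borel isomorphism preserving null sets. Pulling back the Euclidean metric gives a μ-compatible metric.

In case (b), take X_1,X_2,… to be forward invariant. Their diameters tend to 0, so no sensitivity constant exists.

In case (a), write the forward invariant set A as a disjoint union of wandering sets. Delete the null pieces and all their preimages. Infinitely many pieces remain, because an orbit visits each at most once. Use them as the X_i, adding the rest of X to X_0. Almost every orbit in A then tends to 0 in the interval model, so T is not sensitive.

In case (c), there is a forward invariant set A of positive measure carrying a μ-compatible metric, bounded by 1, that T preserves. If A is conull, use the invariance of sensitivity under isomorphism. Otherwise put any compatible metric bounded by 1 on X∖A, and let the two parts be at distance 1. Small balls in A show that T is not sensitive.

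**Conversely, suppose (a), (b) and (c) all fail.** Let X=C⊔D be the Hopf decomposition. Thus D is a countable union of wandering sets, and C contains no wandering set of positive measure. Adding to D its preimages, we may assume TC⊂C.

The points that never enter C form a forward invariant subset of D. This set is null because (a) fails.

The restriction T|_C is conservative. It is also nonsingular: if A⊂C and C∩T⁻¹A is null, then almost no point of A returns to A, so A is null.

Since (b) fails, C splits modulo null sets into finitely many forward invariant sets C_1,…,C_s on which T is conservative and ergodic. Since (c) fails, (★) shows that each T|_{C_i} is sensitive.

Let d be a μ-compatible metric on X. By separability, the d-support of μ|_{C_i} is conull in C_i. Replace C_i by the set of its points whose forward orbits stay in this support. Then d is compatible on C_i. Let δ be a sensitivity constant valid on all the C_i.

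For x∈X put

$$Y(x)=\{y:\limsup_n d(T^nx,T^ny)\le\delta/2\}.$$

Then Y(x)=T^{−n}Y(T^nx). Suppose μ(Y(x))>0. Almost every orbit enters some C_i, so Y(T^nx)∩C_i has positive measure for some n and i. Any two points of this set have limsup distance at most δ, contradicting the choice of δ. Hence every Y(x) is null, and T is sensitive. ∎

### Theorem C(1)

A quasi-invariant measure for a minimal isometric action has full support. The invariant metric, truncated at 1, shows that the action is not sensitive.

Conversely, suppose sensitivity fails for a compatible metric d. Put ρ(x,y)=sup_g d(gx,gy), an invariant Borel metric.

Fix δ>0. For some x, a set of y of positive measure satisfies limsup_g d(gx,gy)≤δ. So there are a finite set F⊂Γ and a Borel set A of positive measure such that

$$d(gy,gy')\le4\delta\qquad(y,y'\in A,\ g\notin F).$$

Since d is separable, we may shrink A, keeping its measure positive, so that this also holds for g∈F. Then A has ρ-diameter at most 4δ. By ergodicity, its countably many translates cover a conull set.

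Letting δ=1/n, we see that ρ is separable on an invariant conull Borel set. The inclusion of this set in its ρ-completion is an equivariant Borel injection. By the Lusin–Souslin theorem it is an isomorphism of nonsingular actions.

Let Z be the support of the image measure. By ergodicity, almost every orbit is dense in Z. Since the action is isometric, every orbit is dense. ∎
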